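\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Real}{Re}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Superlevel sets and critical points of Green's functions]{Superlevel sets and critical points of Green's functions on open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enciso and Peralta-Salas that a Green's function on an open surface of genus $\nu$ with $\lambda$ ends has at most $2\nu+\lambda-1$ critical points, and is Morse if it has that many. The superlevel sets of the function are connected, so each critical point lies on a loop along which it is the lowest point. The minimum principle shows that these loops are independent in homology. The proof needs no uniformization, gradient flow or index theorem, and it also yields the conformal refinement of the bound.
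\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete, connected, noncompact smooth Riemannian surface without boundary, and fix a point $y\in M$. We consider a Green's function $G$ with pole $y$, so that
\[
\Delta_g G=-\delta_y\,.
\]
Since any harmonic function can be added to $G$, nothing can be said about its critical points without some control at infinity. Throughout, Green's functions are subject to the two standing assumptions of~\cite{EP13}, monotonicity and minimality, which are recalled in Section~\ref{S:green}. They hold for the functions constructed by Li and Tam~\cite{LT87}.

Counting the critical points of a Green's function is a classical problem~\cite{Wa50}. On a compact surface with boundary, one counts the zeros of the differential $\pd G$ on the Schottky double, or applies the Poincar\'e--Hopf theorem to the gradient; see~\cite{GS12} and~\cite[Section 7.1]{La26}. On an open surface there is the added difficulty that $G$ need not be proper and critical points might accumulate at the ends.

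Our purpose is to give an elementary proof of the following result of Enciso and Peralta-Salas \cite[Theorem 1.1]{EP13} (see also~\cite{EP12}). As in their work, the genus is that of an orientable surface, although our argument does not use orientability.

\begin{theorem}\label{T:main}
Let $M$ be of finite type, with genus $\nu$ and $\lambda$ ends. Then every Green's function $G$ on $M$ satisfies
\[
\#\,\text{critical points}\leq 2\nu+\lambda-1\,,
\]
and equality can hold only if $G$ is a Morse function.
\end{theorem}

The idea is the following. From a saddle of $G$ one can go uphill in two directions, and the two paths can be joined at a higher level because the sets $\{G>t\}$ are connected. The resulting loop cannot bound a compact region: the region would contain a downhill direction at the saddle, so $G$ would have an interior minimum in it. The same reasoning applies to any sum of these loops if one looks at the lowest saddle involved. Hence there are no more saddles than the first Betti number of $M$.

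The proofs in~\cite{EP12,EP13} start from the uniformization of surfaces of finite type, as explained in the survey~\cite{Ma16}. One must then determine the behavior of $G$ at each kind of end, prove that the critical set is finite, and compute a sum of indices. Counting the zeros of $\pd G$ shortens the last two steps, but still requires the conformal compactification and the analysis of the ends. The proof below requires none of these steps. Finiteness, the bound and the Morse property come from a single inequality, and the finite type of $M$ is used only to evaluate its Betti number. The sharper conformal bound of \cite[Theorem 5.1]{EP13} follows from the same inequality (Theorem~\ref{T:conformal}). We neither use nor reprove the description of the gradient flow given in~\cite{EP13}.

The ingredients have clear precedents. Combining the local picture of a saddle with the maximum principle goes back to Rad\'o and Morse~\cite{Mo47}, and was developed by Alessandrini and Magnanini~\cite{Al87,AM92} and by Hoffman, Mart\'{\i}n and White~\cite{HMW22}, whose counting formulas on noncompact surfaces concern proper functions. Closing up the two branches of a saddle into a cycle is a familiar device of Morse theory, and the connectedness of the superlevel sets is proved by a standard kind of potential-theoretic argument. The closest precedent is the finiteness step of~\cite{EP13}, where infinitely many critical points are shown to produce infinitely many independent loops, made of stable trajectories in a compactification of~$M$. The point of this note is that loops which go \emph{up} from the saddles stay in $M$, need not be trajectories, and give the sharp bound directly.

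In Section~\ref{S:green} we show that the superlevel sets of $G$ are connected. Section~\ref{S:local} recalls the local form of a critical point, and Section~\ref{S:bound} contains the proof of Theorem~\ref{T:main}. The conformal refinement and some comments on other surfaces are given in Section~\ref{S:remarks}.

\section{Green's functions and their superlevel sets}\label{S:green}

In this section we state the hypotheses on $G$ and derive the only consequence of them that the proof of Theorem~\ref{T:main} requires. We set $G(y):=+\infty$, which makes $G$ a continuous map $M\to(-\infty,+\infty]$, and write $B(y,r)$ for the geodesic disk.

\begin{assumption}[Monotonicity]\label{A1}
For every $r>0$, the supremum of $G$ on $M\setminus B(y,r)$ equals its maximum on $\pd B(y,r)$.
\end{assumption}

\begin{assumption}[Minimality]\label{A2}
If $M$ has a positive Green's function, then $G$ is the minimal positive one.
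\end{assumption}

Let $\Omega_1\subset\Omega_2\subset\cdots$ be an exhaustion of $M$ by smooth bounded domains containing~$y$, and let $G_j$ be the Dirichlet Green's function of $\Omega_j$ with pole~$y$. We recall the usual construction of the minimal Green's function~\cite{LT87,Gr99}: the positive functions $G_j$ increase with $j$, and by Harnack's inequality they either tend to $+\infty$ everywhere or converge to the minimal positive Green's function. In the second case their limit is $G$, by Assumption~\ref{A2}.

\begin{proposition}\label{P:conn}
The set $\{G>t\}$ is connected for every $t\in\RR$.
\end{proposition}

\begin{proof}
Suppose that it has a component $W$ not containing $y$. Then $W$ misses a disk around $y$, so $G$ is bounded on $W$ by Assumption~\ref{A1}. Moreover, $G=t$ on the nonempty set $\pd W$. Therefore
\[
v:=\begin{cases}(G-t)^3&\text{in }W\,,\\ 0&\text{in }M\setminus W\end{cases}
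\]
is a bounded $C^2$ function that vanishes near $y$. Its Laplacian is $6(G-t)|\nabla_g G|^2$ in $W$ and zero elsewhere, so it is nonnegative and not identically zero.

Since $v(y)=0$, Green's formula gives
\[
\int_{\Omega_j}G_j\,\Delta_g v=\int_{\pd\Omega_j}v\,d\omega_j\leq\sup v\,,
\]
where $d\omega_j:=-\pd_nG_j\,ds$ is the harmonic measure at $y$, which has total mass~$1$. By monotone convergence, $G_j$ cannot tend to $+\infty$ everywhere. Hence $G_j\to G$ and $G>0$.

It follows that $t>0$, as otherwise $\{G>t\}$ would be all of $M$. Thus $v\leq CG$ on $M$, with $C:=\sup_W(G-t)^2$. Now $v$ is subharmonic, while $G-G_j$ is harmonic in $\Omega_j$ and equals $G$ on $\pd\Omega_j$. The maximum principle yields
\[
v\leq C\,(G-G_j)\quad\text{in }\Omega_j\,.
\]
Letting $j\to\infty$ we get $v\leq0$ in $W$, which is absurd.
\end{proof}

\section{Local structure of the critical points}\label{S:local}

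In this section and the next, $N$ is any connected Riemannian surface without boundary, $y$ is a point of $N$, and
\[
u:N\to(-\infty,+\infty]
\]
is a continuous function that is harmonic in $N\setminus\{y\}$ and has $u(y)=+\infty$. Harmonic functions are analytic in isothermal coordinates and $N\setminus\{y\}$ is connected, so $u$ is not constant on any open set. In particular, by the strong minimum principle, $u$ has no local minima. We recall the well-known normal form at a critical point.

\begin{lemma}\label{L:local}
Let $z$ be a critical point of $u$. There are an integer $m=m(z)\geq2$ and a complex coordinate $w$ centered at $z$ in which
\begin{equation}\label{normal}
u=u(z)+\Real w^m\,.
\end{equation}
The critical point is nondegenerate if and only if $m=2$.
\end{lemma}

\begin{proof}
In an isothermal coordinate $\zeta$ centered at $z$, the function $u-u(z)$ is the real part of a nonconstant holomorphic function $f$ with $f(0)=f'(0)=0$. Write $f=\zeta^mh$ with $h(0)\neq0$ and take $w:=\zeta h^{1/m}$. The last assertion is clear from~\eqref{normal}.
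\end{proof}

We call $m(z)-1$ the \emph{multiplicity} of $z$. In a small disk $\{|w|\leq\varepsilon\}$, the $m$ radii on which $w^m\geq0$ will be called \emph{ascending}, and the $m$ radii on which $w^m\leq0$ \emph{descending}. Away from $z$ one has $u>u(z)$ on the former and $u<u(z)$ on the latter. The two kinds alternate around $z$.

\section{Cycles through the critical points and the upper bound}\label{S:bound}

In this section we turn the idea described in the Introduction into a proof. We use simplicial homology with coefficients in $\ZZ_2$, so that a $1$-chain is a finite set of edges and a $2$-chain is a finite set of triangles.

\begin{theorem}\label{T:count}
If the set $\{u>t\}$ is connected for every $t\in\RR$, then
\[
\sum_{z\ \mathrm{critical}}\big(m(z)-1\big)\leq\dim H_1(N;\ZZ_2)\,.
\]
\end{theorem}

\begin{proof}
It is enough to bound the sum over an arbitrary finite set $Z$ of critical points. We will attach $m(z)-1$ cycles to each $z\in Z$ and show that all these cycles are independent in homology.

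\subsubsection*{The cycles}
Take disjoint closed coordinate disks around the points of $Z$ in which~\eqref{normal} holds, and denote the ascending radii at $z$ by $r_{z,0},\dots,r_{z,m(z)-1}$. Triangulate $N$ so that these radii are unions of edges. (Triangulate the complement of the open disks with the outer endpoints of the radii among the vertices, and cone each boundary circle to its center.)

For $1\leq k\leq m(z)-1$, the outer endpoints of $r_{z,0}$ and $r_{z,k}$ lie in the connected open set $\{u>u(z)\}$, so they can be joined by a path in this set. After subdividing the triangulation, we may take these finitely many paths to be edge paths. Adding the two radii to the path gives a $1$-cycle $\gamma_{z,k}$ with the following properties:
\begin{enumerate}
\item[(i)] $u>u(z)$ at every point of $\gamma_{z,k}$ other than $z$.
\item[(ii)] The edges of $\gamma_{z,k}$ that contain $z$ are the initial edges of $r_{z,0}$ and $r_{z,k}$.
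\end{enumerate}
The cycles are allowed to meet themselves and one another.

\subsubsection*{Independence}
Suppose that the sum $c$ of a nonempty subfamily of these cycles is the boundary of a $2$-chain, and let $R$ be the union of the triangles of that chain. The set $R$ is compact. An edge belongs to $c$ exactly when one of its two adjacent triangles lies in $R$ and the other does not, so $c$ is the topological boundary of~$R$.

Among the cycles of the subfamily, choose one, $\gamma_{z,k}$, for which $t:=u(z)$ is smallest. By~(i),
\begin{equation}\label{onc}
u\geq t\quad\text{on }c\,,
\end{equation}
and no cycle of the subfamily attached to another point of $Z$ passes through $z$. By~(ii), the edges of $c$ at $z$ therefore lie on ascending radii. They include the initial edge of $r_{z,k}$, which no other cycle of the subfamily contains. In particular, $z\in R$.

The ascending radii cut a sufficiently small disk around $z$ into open sectors that do not meet $c$, so each sector is either contained in $R$ or disjoint from it. At least one is contained in $R$, because $R$ contains a triangle with vertex $z$. A descending radius runs through that sector, whence
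\[
\min_R u<t\,.
\]
By~\eqref{onc}, this minimum is attained in the interior of $R$. This is impossible, since $u$ has no local minima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The surface $M$ is homeomorphic to a closed surface of genus $\nu$ with $\lambda\geq1$ points removed, so $H_1(M;\ZZ_2)$ has dimension $2\nu+\lambda-1$. By Proposition~\ref{P:conn}, Theorem~\ref{T:count} applies to $G$ and gives
\[
\#\,\text{critical points}\leq\sum_{z\ \mathrm{critical}}\big(m(z)-1\big)\leq 2\nu+\lambda-1\,.
\]
If the two extremes are equal, then $m(z)=2$ at every critical point, and $G$ is Morse by Lemma~\ref{L:local}.
\end{proof}

Two explicit cases illustrate the construction and the role of its hypothesis.

\begin{example}
On the flat cylinder $\RR\times(\RR/2\pi\ZZ)$, consider as in~\cite{EP13} the Green's function
\[
G(s,\theta)=-\frac1{4\pi}\log(\cosh s-\cos\theta)\,.
\]
Its only critical point is $(0,\pi)$, and the ascending radii there lie on the circle $\{s=0\}$. This circle can be taken as the cycle of the proof, and it generates the first homology group.
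\end{example}

\begin{example}
On $\CC$, the function $-\frac1{2\pi}\log|\zeta|+\Real\zeta^n$, with $n\geq1$, has $n$ critical points, namely the roots of $2\pi n\zeta^n=1$. It violates Assumption~\ref{A1}, and its superlevel sets are disconnected for large $t$.
\end{example}

\section{Applications and remarks}\label{S:remarks}

We finish by showing how the bound improves when $G$ extends to a larger surface, and by commenting on surfaces not covered by Theorem~\ref{T:main}.

\subsection*{Conformal structure}
Harmonicity in dimension two depends only on the conformal class of the metric, which leads to the following observation.

\begin{corollary}\label{C:ext}
Suppose that $M$ is conformally identified with a dense open subset of a surface $N$, and that $G$ extends harmonically to $N\setminus\{y\}$. Then the extension has at most $\dim H_1(N;\ZZ_2)$ critical points, counted with multiplicity.
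\end{corollary}

\begin{proof}
Each superlevel set of the extension contains the corresponding superlevel set of $G$ as a dense subset, so it is connected by Proposition~\ref{P:conn}. Now apply Theorem~\ref{T:count}.
\end{proof}

The refined bound of~\cite{EP13} is phrased in terms of a conformal model of $M$, namely a closed surface $\Sigma$ of genus $\nu$ with $\lambda_1$ points and $\lambda_2$ disjoint smooth closed disks deleted. Such a model exists by uniformization, which we need only in order to state the result. A deleted point is \emph{removable} if $G$ extends harmonically across it. Let $\lambda'$ be $\lambda_2$ if $\lambda_2\geq1$, and the number of nonremovable points if $\lambda_2=0$.

\begin{theorem}[{\cite[Theorem 5.1]{EP13}}]\label{T:conformal}
Let $N$ be the union of $M$ and the removable points. The extension of $G$ to $N$ has at most $2\nu+\lambda'-1$ critical points, and it is Morse if equality holds.
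\end{theorem}

\begin{proof}
If $\lambda_2\geq1$, the Dirichlet Green's function of the complement of the disks in $\Sigma$ restricts to a positive Green's function on $M$. Then $G>0$ by Assumption~\ref{A2}, and with Assumption~\ref{A1} this shows that $G$ is bounded near each deleted point. All these points are therefore removable.

Thus, whatever the value of $\lambda_2$, the surface $N$ has genus $\nu$ and $\lambda'$ ends. It is noncompact, because the extension of $G$ has no minimum. Hence $H_1(N;\ZZ_2)$ has dimension $2\nu+\lambda'-1$, and the result follows from Corollary~\ref{C:ext} and Lemma~\ref{L:local}.
\end{proof}

\subsection*{Nonorientable surfaces and infinite topology}
Proposition~\ref{P:conn} and Theorem~\ref{T:count} impose no condition on the topology. On a nonorientable surface of finite type with $\kappa$ cross-caps and $\lambda$ ends, they show that $G$ has at most $\kappa+\lambda-1$ critical points, counted with multiplicity.

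Corollary~\ref{C:ext} can also give a finite bound when $M$ has infinite type. In the last example of~\cite{EP13}, $M$ is a disk from which a convergent sequence and its limit have been deleted, and $G$ extends to the whole disk. The corollary gives the bound zero. This explains why the formula $2\nu+\lambda'-1$ is found there to give the right answer outside the finite type setting.

\end{document}
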